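\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\pt}{\operatorname{pt}}

\begin{document}

\title{Simultaneous cycle types of complete mappings and their associated orthomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A complete mapping of $\IF_q$ is a permutation $f$ such that $f+\id$ is a permutation too. Bors and Wang asked which pairs of cycle types occur for $f$ and $f+\id$. We show that for all large $q$, the two cycle types can be prescribed independently, subject to elementary necessary conditions, as long as $f$ is to have at most $cq$ fixed points and $3$-cycles, where $c>0$ is absolute. In fixed characteristic, no bound on the $3$-cycles is needed. For large fields of characteristic $2$, this solves the problem completely: a pair occurs if and only if both cycle types have exactly one fixed point and no $2$-cycle.
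\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Background and main results}

Let $(G,+)$ be a finite group. A permutation $f$ of $G$ is a \emph{complete mapping} if $f+\id$ is a permutation as well, and $f+\id$ is then called the \emph{associated orthomorphism}. These notions go back to Mann's work on orthogonal Latin squares \cite{Man}. The groups that have a complete mapping are described by the Hall--Paige conjecture, now a theorem (see \cite{Eva}). For large groups, there are also an asymptotic count \cite{EMM} and a robust existence theorem \cite{MP}. Much less is known about the structure of complete mappings as permutations.

The \emph{cycle type} $\CT(\sigma)$ of a permutation $\sigma$ is the monomial $\prod_i x_i^{a_i}$, where $a_i$ is the number of $i$-cycles of $\sigma$. Bors and Wang \cite[Section 6]{BW} posed the problem of determining the set
\[
\{(\CT(f),\CT(f+\id)): f\text{ is a complete mapping of }\IF_q\}.
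\]
There are three elementary restrictions:
\begin{enumerate}
\item $f$ has no $2$-cycle, since $f+\id$ would agree on its two elements.
\item $f+\id$ has exactly one fixed point, namely $f^{-1}(0)$.
\item If $q$ is even, then $f+\id$ is a complete mapping with associated orthomorphism $f$, so both restrictions apply to both permutations.
\end{enumerate}
In the positive direction, the closest earlier results are the following:
\begin{enumerate}
\item For $f(x)=ax$, the pair is given by the orders of $a$ and $a+1$, which can be controlled by a theorem of Carlitz \cite{Car} when they are large. Using cyclotomic mappings, Bors and Wang \cite{BW2} found non-additive examples with the pair $(x_1x_{q-1},x_1x_{q-1})$.
\item The coset-wise affine functions of \cite{BW} yield many values of $\CT(f)$, including $x_q$ for odd $q$. M\"uyesser and Pokrovskiy \cite{MP} determined the large groups that have a one-cycle complete mapping.
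\item M\"uyesser \cite{Muy} proved the conjecture of Friedlander, Gordon and Tannenbaum \cite{FGT} for large abelian groups. In particular, $\CT(f+\id)$ can be $x_1x_\ell^{(q-1)/\ell}$ for large $q$ and each divisor $\ell>1$ of $q-1$. His method gives further values of $\CT(f+\id)$ as well.
\end{enumerate}
The first item concerns very special pairs, and the other two control only one of the two permutations.

\begin{definition}
A pair $(\prod_i x_i^{a_i},\prod_i x_i^{b_i})$ of cycle types of permutations of $\IF_q$ is \emph{admissible} if $a_2=0$ and $b_1=1$ and, for even $q$, also $a_1=1$ and $b_2=0$. It is \emph{realizable} if it equals $(\CT(f),\CT(f+\id))$ for a complete mapping $f$ of $\IF_q$.
\end{definition}

Realizable pairs are admissible. Our main result is the following converse:

\begin{theorem}\label{main}
Let $(\prod_i x_i^{a_i},\prod_i x_i^{b_i})$ be an admissible pair for $\IF_q$.
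\begin{enumerate}
\item There are absolute constants $c>0$ and $q_0$ such that the pair is realizable whenever $q\geq q_0$ and $a_1+a_3\leq cq$.
\item For each prime $p$, there are $c(p)>0$ and $q_0(p)$ such that the pair is realizable whenever $q\geq q_0(p)$ is a power of $p$ and $a_1\leq c(p)q$.
\end{enumerate}
\end{theorem}

Nothing beyond admissibility is assumed about the second cycle type. For odd $q$, the bound on $a_1$ is best possible up to the constant, see Section \ref{sec7}. We do not make the constants explicit.

\begin{corollary}
If $q$ is a large enough power of $2$, then a pair of cycle types is realizable if and only if each of them has exactly one fixed point and no $2$-cycle.
\end{corollary}

\begin{proof}
Admissible pairs have $a_1=1$, so Theorem \ref{main}(2) applies to all of them.
\end{proof}

\begin{corollary}
Let $q$ be a large enough prime power.
\begin{enumerate}
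\item All but a proportion $\exp(-\Omega(\sqrt q))$ of the admissible pairs are realizable.
\item If $k\geq4$ and $\ell\geq2$ divide $q-1$, then $(x_1x_k^{(q-1)/k},x_1x_\ell^{(q-1)/\ell})$ is realizable.
\item If $q$ is odd, then $(x_q,\gamma)$ is realizable if and only if $\gamma$ has exactly one fixed point.
\end{enumerate}
\end{corollary}

\begin{proof}
Statements (2) and (3) are cases of Theorem \ref{main}(1). For (1), we may assume that $q$ is odd. Let $P$ be the partition function. At least $P(q)/q$ cycle types have $a_2=0$, and at most $q^2P(\lfloor(1-c)q\rfloor)$ have $a_1+a_3>cq$. Now use $\log P(n)\sim\pi\sqrt{2n/3}$.
\end{proof}

\subsection{Some notation used in this paper}

Throughout, $p$ is the characteristic of $\IF_q$, and vector spaces are over $\IF:=\IF_p$. We write $[v]$ for the basis element of the group ring $\IZ[V]$ belonging to $v\in V$, and we view multisets as elements of $\IZ[V]$. An \emph{extension} of $V$ is a space $V\oplus N$, where $N$ has a basis of new \emph{variables}. A \emph{substitution} is a linear map. A family of vectors is \emph{fresh over $V$} if none of them lies in $V$ and no two are proportional. If one family in $V'\supseteq V$ is fresh over $V$ and another is fresh over $V'$, then their union is fresh over $V$. Different applications of a construction always use different new variables.

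We prove both parts of Theorem \ref{main} at once. In \emph{Setting 1}, no constant depends on $p$, and we put $s:=3$. In \emph{Setting 2}, constants may depend on $p$, and we put $s:=2p^2$. In both, $K:=10s$.

\subsection{Overview of this paper}

The cycles of $f$ and $g=f+\id$ interlock, so the problem does not split into small parts even if all cycles are short. Most of our work goes into constructing such parts. Section \ref{sec2} solves a relaxed problem, in which field elements may be repeated. Section \ref{sec3} separates repeated elements by passing to graph coverings. Sections \ref{sec4} and \ref{sec5} then build three devices of bounded size: \emph{wires}, which allow us to insert individual cycles; \emph{gates}, which cover one of several sets of our choice; and \emph{blocks}, which make up most of the mapping. Section \ref{sec6} assembles them.

The assembly follows the absorption method as used in \cite{MP,Muy}, with a lemma of Montgomery \cite{Mon}. The cubes in Section \ref{sec4} are modelled on the octahedra of design theory \cite{GJ}, and Lemma \ref{resolve} on the splitting and elimination steps in \cite{Kee}.

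\section{Configurations of cycles and paths}\label{sec2}

\begin{definition}
Let $V$ be a vector space.
\begin{enumerate}
\item A \emph{piece} of length $n$ is a \emph{cycle} $(v_0,\ldots,v_{n-1})$, taken up to rotation and with $v_n:=v_0$, or a \emph{path} $(v_0,\ldots,v_n)$, together with one of the letters $f,g$. Its \emph{entries} $v_i\in V$ need not be distinct. Its \emph{kind} consists of its letter, shape and length. The \emph{terminals} of a path are its \emph{start} $v_0$ and its \emph{end} $v_n$.
\item The \emph{ports} of an $f$-piece are the pairs $(v_i,v_{i+1})$, and those of a $g$-piece are the pairs $(v_i,v_{i+1}-v_i)$, for $0\leq i<n$.
\item A \emph{configuration} $C$ is a finite multiset of pieces, and its \emph{size} is their total length. Its \emph{boundary} $\partial C\in\IZ[V^2]$ is the multiset of $f$-ports minus the multiset of $g$-ports. It is \emph{closed} if $\partial C=0$. We write $Y(C)$ for the multiset of second coordinates of its $g$-ports.
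\end{enumerate}
\end{definition}

A port $(x,y)$ of either letter expresses that $f(x)=y$. So if $C$ is a closed configuration of cycles over $\IF_q$ with $Y(C)=\IF_q$, then its $f$-cycles are the cycles of a complete mapping $f$, and its $g$-cycles are those of $f+\id$. Paths will serve as segments of long cycles.

A \emph{type} $\tau$ consists of a kind of $f$-pieces, of length $k$, and a kind of $g$-pieces, of length $\ell$, such that:
\begin{itemize}
\item $k\geq4$ in Setting 1 and $k\geq3$ in Setting 2;
\item $\ell\geq2$, and $\ell\geq3$ if $p=2$;
\item paths have length at least $K$.
\end{itemize}
In Sections \ref{sec2}--\ref{sec5}, a type is fixed, and all pieces are of its two kinds unless stated otherwise. Bounds may depend on $k$ and $\ell$.

A configuration is \emph{null} if the first two and the last two entries of each of its paths are zero. A null piece is \emph{elementary} if all its entries are zero, except possibly for two consecutive entries $a,b$. We denote such a piece by $\langle a,b\rangle$.

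\begin{lemma}\label{positive}
Every elementary piece belongs to a closed null configuration of bounded size.
\end{lemma}

\begin{proof}
We first find a closed configuration $E$ of $f$-cycles of length $k$ and $g$-cycles of length $\ell$ over $\IF$ that contains $(1,0,\ldots,0)$ with both letters and has at most $s$ nonzero entries in each cycle. The port $(0,0)$ may be ignored, since it can be balanced by taking $k\ell$ copies and adding zero cycles.

Let $k\geq4$. We take each cycle together with its negative, and put
\[
A_1=[(1,0)]+[(-1,0)],\quad A_2=[(0,1)]+[(0,-1)],\quad A_3=[(1,-1)]+[(-1,1)].
\]
The $f$-cycles $(1,0,\ldots,0)$ and $(1,-1,1,0,\ldots,0)$ together give the ports $2(A_1+A_2+A_3)$. The $g$-cycle $(1,0,\ldots,0)$ gives $A_2+A_3$. For $\ell\geq4$, the $g$-cycle $(1,1,1,0,\ldots,0)$ gives $2A_1+A_2+A_3$, and for $\ell\leq3$, the $g$-cycle $(1,\ldots,1)$ gives $\ell A_1$. Suitable multiples yield $E$.

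Let $k=3$, so that $p$ is fixed. The $f$-cycles given by all triples over $\IF$ contain all ports equally often. If $\ell\leq s$, we likewise take all $\ell$-tuples as $g$-cycles. Otherwise, take the complete digraph with loops on $\IF$, with each arc doubled. Remove the closed walk $0\to1\to0$, and cut an Euler circuit of the rest at its visits to $0$. All these closed walks, padded with zeros, are $g$-cycles that together contain each nonzero port twice. Again, suitable multiples yield $E$.

Now form all entrywise sums of a cycle of $aE$ with each rotation of a cycle of $bE$ of the same letter. For either letter, the multiset of ports is the product in $\IZ[V^2]$ of those of $aE$ and $bE$. So this configuration is closed, and it contains the cycles $\langle a,b\rangle$. Each cycle has at most $2s$ nonzero entries. If its length is at least $K$, it thus has three consecutive zeros and can be opened into a null path.
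\end{proof}

\begin{lemma}\label{signed}
The following hold:
\begin{enumerate}
\item For all $u,u'\in V^2$, there is a null configuration of bounded size with boundary $[u']-[u]$.
\item If $\ell\geq3$, let $D=\sum_{i=1}^m([v_i]-[w_i])$ with $\sum v_i=\sum w_i$. If $\ell=2$, let $D=\sum_{i=1}^m([v_i]+[-v_i]-[w_i]-[-w_i])$. Then $D=Y(C)-Y(C')$ for closed null configurations $C,C'$ of size bounded in terms of $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that each $\nu\in\IZ[V^2]$ with coefficient sum zero equals $\partial S$ for an integer combination $S$ of elementary pieces with $Y(S)=0$. Consider the difference of $g$-pieces $\langle a,a\rangle-\langle a,0\rangle$ if $\ell\geq3$, and $\langle a/2,a\rangle-\langle a/2,0\rangle$ if $\ell=2$. Its ports project to $[a]-[0]$ in the first coordinate and to $0$ in the second. Using these differences, we reduce to the case where the two projections of $\nu$ agree. The differences of $f$-pieces $\langle a,b\rangle-\langle0,0\rangle$ preserve this property and remove all terms $[(a,b)]$ with $a,b\neq0$. Then $[(a,0)]$ and $[(0,a)]$ have equal coefficients and are removed by $\langle a,0\rangle-\langle0,0\rangle$. This proves the claim, with a bounded number of pieces for each term of $\nu$.

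For (1), apply the claim to $[u']-[u]$. For (2), note that for $g$-pieces,
\begin{align*}
Y(\langle a,0\rangle-\langle0,0\rangle)&=[a]+[-a]-2[0],\\
Y(\langle a,a+b\rangle-\langle a+b,0\rangle)&=[a]+[b]-[a+b]-[0]\quad\text{if }\ell\geq3.
\end{align*}
So $D=Y(S')$ for a combination $S'$ of $O(m)$ such differences, and the claim lets us cancel $\partial S'$ without changing $Y$. In both cases, we remove each negative piece by adding a closed configuration from Lemma \ref{positive}. In (2), the sum of the added configurations is $C'$.
\end{proof}

We keep track of the vectors used by a configuration as follows.

\begin{definition}
Let $\pt(C)\in\IZ[V]$ be $Y(C)$ minus the ends of the $f$-paths and the starts of the $g$-paths of $C$. Its terms are the \emph{points} of $C$. If $\ell=2$, we also subtract the negatives of the ends. Then $\pt(C)$ consists of pairs $\pm v$, and each pair counts as one point, represented by either member.

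The \emph{features} of $C$ are of three sorts: its points, the pairs of terminals of its $f$-paths, and those of its $g$-paths. We write $\Phi(C)$ for their formal sum. We call $C$ \emph{fresh over $V$} if $\pt(C)$ has no negative coefficient and the points and terminals together are fresh over $V$.
\end{definition}

Both $\pt$ and $\Phi$ are additive and commute with substitutions. When two paths are concatenated, their common terminal, called a \emph{junction}, becomes a point.

\section{Networks and their coverings}\label{sec3}

A \emph{linear graph} is a loopless multigraph with a finite-dimensional space $S_v$ for each vertex, a space $S_e$ for each edge, and a linear surjection $S_v\to S_e$ for each incidence. A \emph{solution} is a compatible choice of elements of these spaces. Covers of a linear graph are linear graphs, and solutions lift to them. On a tree, each solution on a subtree extends.

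A linear function on the solutions is \emph{determined} by a vertex or edge if it depends only on the value there. Vertices or edges are \emph{independent} if their values can be prescribed arbitrarily. If each of two of them takes all values, they are independent unless some nonzero function is determined by both. We will often use the following fact:
\begin{equation}\label{between}
\text{\parbox{0.8\textwidth}{On a tree, a function determined by each of two vertices is determined by every edge between them.}}
\end{equation}
Indeed, a solution vanishing on such an edge is a sum of two solutions, each of which vanishes on one side of it.

\begin{lemma}\label{cover}
Let $\Gamma$ be a finite linear graph with universal cover $\tilde\Gamma$, and assume the following:
\begin{enumerate}
\item[(a)] For some $\rho$, any two edges of $\tilde\Gamma$ at distance at least $\rho$ are independent.
\item[(b)] Each finite subtree of $\tilde\Gamma$ with a solution embeds, over $\Gamma$, into a finite cover of $\Gamma$ with a solution.
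\end{enumerate}
Then $\Gamma$ has a finite cover $T$ with the following property:
\begin{enumerate}
\item[$(*)$] Solutions of $T$ take all values at each vertex. If nonzero linear functions on $S_v$ and $S_w$ agree on all solutions of $T$, then for suitable lifts of $v$ and $w$, they agree on all solutions of $\tilde\Gamma$.
\end{enumerate}
The size of $T$ is bounded in terms of the size and dimensions of $\Gamma$, of $\rho$, and of the sizes of the covers in (b) for subtrees of bounded size.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is connected. Let $D=\max_v\dim S_v$ and $R=(D+1)(\rho+1)$. For one lift of each vertex, apply (b) to a basis of the solutions on the ball of radius $R$ around it. Let $\Gamma'$ be a finite normal cover of $\Gamma$ lying above all the resulting connected covers. By normality, every solution on any ball of radius $R$ in $\tilde\Gamma$ comes from a solution of $\Gamma'$.

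Let $T$ be the following mod $2$ homology cover of $\Gamma'$. Its vertices are the pairs $(n,a)$ with $n$ a vertex of $\Gamma'$ and $a\in\IF_2^{E(\Gamma')}$, and each edge $e=nn'$ lifts to edges from $(n,a)$ to $(n',a+e)$. The first assertion of $(*)$ is clear, and vertices in different components are independent. So let $v=(n,a)$ and $w=(n',a')$ lie in one component, and regard $a+a'$ as an edge set $A$ of $\Gamma'$. Every walk from $v$ to $w$ uses a lift of each edge of $A$, and only $n$ and $n'$ can have odd degree in $A$.

If $A$ is a path from $n$ to $n'$ of length less than $R$, possibly empty, then $v$ and $w$ have lifts in one ball of radius $R$, and $(*)$ follows. Otherwise, $A$ contains a cycle or a long path, and hence a non-backtracking walk of length $R$. A lift of this walk to $\tilde\Gamma$ contains $D+1$ edges at mutual distance at least $\rho$. They are jointly independent, as one sees by applying (a) to consecutive ones and gluing. Hence their images in $\Gamma'$ are independent.

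Since $\dim S_n\leq D$, one of these images, $e$ say, is independent of $n$. Take a solution of $\Gamma'$ with any prescribed value at $n$ and value $0$ at $e$. Lift it to $T$, and replace it by zero at all vertices that cannot be reached from $v$ without using a lift of $e$. The result vanishes at $w$. By symmetry, $v$ and $w$ are independent, and there is nothing to prove.
\end{proof}

A \emph{network} is a family of pieces with unspecified entries, together with a bijection between their $f$-ports and $g$-ports. It is a linear graph: the vertices are the pieces, $S_v$ is the space of choices of entries in $\IF$, and the edges are the matched pairs, with $S_e=\IF^2$. A \emph{labelling} is a solution with entries in some vector space. Each closed configuration is a labelled network for a suitable matching. The \emph{generic} member of a space of solutions is the labelling $\sum_i X_it_i$, where $(t_i)$ is a basis and the $X_i$ are new variables.

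Identifying the first entries of matched ports, we obtain the \emph{sites} of a network, which we view as linear functions on the solutions. An edge $e$ \emph{involves} three sites $x_e$, $y_e$ and $z_e=x_e+y_e$. If $e,e'$ are the two edges at a $2$-cycle, then $y_e=-y_{e'}$, and we call these sites \emph{twins}. A network is \emph{separating} if its sites are nonzero and, except for twins, pairwise non-proportional.

\begin{lemma}\label{tree}
Let $B$ be a finite network, whose paths may have various lengths $\geq K$. Its universal cover is separating, and each nonzero function on the solutions of that cover is determined by at most six edges. Moreover, $B$ satisfies (a) and (b), with bounded covers in (b). In particular, $B$ has a separating cover with property $(*)$, of size bounded in terms of the size of $B$.
\end{lemma}

\begin{proof}
Let $\theta\neq0$ be a function on the solutions of the universal cover. By (\ref{between}), the edges determining $\theta$ form a connected subgraph. If two of them meet in a piece other than a $2$-cycle, then $\theta$ is a multiple of an entry common to both ports. If they meet in a $2$-cycle, they involve the same sites up to twins. Also, the three sites of an edge are pairwise non-proportional. Hence, if $\theta$ is a site, all edges determining $\theta$ involve this site or its twin. There are at most six such edges, and no further site is proportional to $\theta$. If $\theta$ is not a multiple of a site, at most two edges determine it. This also proves (a).

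For (b), assume first that $B$ has no paths. A subtree with a solution is a configuration. Using Lemma \ref{signed}(1), replace each unmatched port by $(0,0)$, and then add zero cycles to obtain a closed configuration. Extending the matching gives a network $B'$ with a solution that contains our subtree. Both $B$ and $B'$ amount to pairs of permutations of their edge sets, with all cycles of lengths $k$ and $\ell$ respectively. The diagonal action on the product of the edge sets is a common cover, and it contains the subtree.

If $B$ has paths, extend all paths of each letter to cycles of one greater length, and add further cycles so that the new ports can be matched. This gives a network of cycles with $B$ as a subgraph. Apply (b) to it and take the preimage of $B$.
\end{proof}

\begin{lemma}\label{base}
There is a separating network $T$ of bounded size with the following properties:
\begin{enumerate}
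\item Its terminals are distinct sites, no two of them twins, and the features of its generic labelling are pairwise independent.
\item Its pieces are split into two \emph{sides}. The edges $e_0,\ldots,e_r$ between the sides, where $r\geq1$, are pairwise independent and involve no terminal or twin of a terminal. The only sites determined by $e_i$ are those it involves and their twins.
\item Every value at $e_0$ is attained by a solution whose terminals vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a pair of variables. The sum of two null configurations with boundaries $\pm([u]-[(0,0)])$ is a labelled network with an edge $e$ labelled $u$. After adding enough zero pieces, we can match the zero ports so that no two first or last ports of paths are matched with each other or with the same $2$-cycle. Pass to a finite cover of girth at least $10$. Take two copies of it and cross over the two copies of one lift of $e$. These two copies define the sides. Let $T$ be the cover of this network given by Lemma \ref{tree}.

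In the universal cover, the edges between the sides are at distance at least $7$ from each other. So they are pairwise independent in $T$, by $(*)$, which also identifies the sites they determine. In the lifted labelling they carry $u$, while all terminals are zero. This proves (2) and (3).

The points of $T$ are its sites other than the terminals and their twins. A combination of both terminals of a path, with nonzero coefficients, is determined by none of its ports. By (\ref{between}) and $(*)$, it is not determined by another piece. As $T$ is separating, (1) follows.
\end{proof}

\section{Construction of wires and gates}\label{sec4}

Let $j\in\{1,2\}$. An \emph{$r$-cube} is an expression $\pm[w]\prod_{i=1}^r([0]-[d_i])\in\IZ[V^j]$. It has the \emph{directions} $d_i$ and the signed \emph{vertices} $w+d_S$, where $d_S=\sum_{i\in S}d_i$. It is \emph{free} if the coordinates of $d_1,\ldots,d_r$ are linearly independent, and \emph{proper} if those of $w,d_1,\ldots,d_r$ are. An element of $V^j$ is \emph{proper} if its coordinates are linearly independent. The \emph{forms} of $(x,y)\in V^2$ are $x,y,x+y$, and the only form of $x\in V$ is $x$.

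\begin{lemma}\label{resolve}
Let $\beta\in\IZ[V^j]$ be a sum of $m$ free $r$-cubes, and assume that its support consists of proper elements. Over an extension $V\oplus N$, we can write $\beta$ as a sum of $O_{m,r}(1)$ proper $r$-cubes with the following properties. Apart from the terms of $\beta$, their vertices fall into cancelling pairs, and the forms of these pairs are fresh over $V$. Each direction is one of the original directions or lies in $N^j$. For $j=1$, this remains true if vectors are identified with their negatives.
\end{lemma}

\begin{proof}
For each given cube $Q$, take $j$-tuples $d_1,\ldots,d_r$ of new variables and put $\mu_Q=\prod_i([0]-[d_i])$. Then
\[
Q=Q\mu_Q-\sum_{S\neq\emptyset}(-1)^{|S|}[d_S]Q.
\]
The cubes $[d_S]Q$ are proper, and $Q\mu_Q$ is a sum of cubes $\pm[w]\mu_Q$, one for each vertex $w$ of $Q$. Those that belong to terms of $\beta$ are proper. The other vertices $w$ cancel in pairs, each pair coming from two different cubes $Q,Q'$. For such a pair, we use
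\begin{equation}\label{telescope}
[w](\mu_Q-\mu_{Q'})=\sum_{i=1}^r[w]([d'_i]-[d_i])\prod_{h<i}([0]-[d'_h])\prod_{h>i}([0]-[d_h]),
\end{equation}
which is a sum of proper cubes.

A vertex $w+d_S$ with $S\neq\emptyset$ now occurs once in $[d_S]Q$ and once in either $[w]\mu_Q$ or (\ref{telescope}). A vertex $w+d'_{S'}+d_S$ of (\ref{telescope}) with $S,S'\neq\emptyset$ occurs for $i=\max S'$ and for $i=\min S$. There are no other new vertices. Each of their forms is a vector of $V$ plus a nonempty sum of distinct variables. If two of these forms involve the same variables, they come from different vertices of one free cube $Q$, so they have different components in $V$. Hence they are not proportional.

For the last statement, if $w$ cancels against $-w$, negate the cube $[-w]\mu_{Q'}$ pointwise before applying (\ref{telescope}). This only changes the signs of the $d'_i$.
\end{proof}

The \emph{forms of a piece} are its entries together with the sums (for an $f$-piece) or differences (for a $g$-piece) of consecutive entries. If $\ell=2$, the two differences of a $2$-cycle count as one form.

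\begin{proposition}\label{wire}
Let $V$ have the basis $x,y,x',y'$, and let $u=(x,y)$ and $u'=(x',y')$. There is a configuration $W(u,u')$ of bounded size over an extension $V\oplus N$, called a \emph{wire}, with boundary $[u']-[u]$. Its points are $y$, $x+y$, $x'$ and further points which, together with its terminals, are fresh over $V$. Its terminals lie in $N$.
\end{proposition}

\begin{proof}
Let $T$ and $r$ be as in Lemma \ref{base}.

\emph{Step 1: Each proper $r$-cube is a boundary.} Let the cube have base $w$ and directions $d_i$. Let $t$ be the sum of a labelling of $T$ with value $w$ at $e_0$ and zero terminals, and the generic labelling vanishing at $e_0$. Let $h_i$ be the sum of a labelling with values $d_i$ at $e_0$ and $0$ at $e_i$, whose entries lie in the span of the coordinates of $d_i$, and the generic labelling vanishing at both edges. Put $t_S=t+\sum_{i\in S}h_i$. If the vertex $w+d_S$ is positive, take the side containing the $f$-port of $e_0$, labelled by $t_S$. If it is negative, take the other side. The ports at $e_i$ cancel between $S$ and $S\triangle\{i\}$, so the boundary is our cube.

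Since the cube is proper, $(t,h_1,\ldots,h_r)$ arises by an injective substitution from a tuple that is generic subject only to $h_i(e_i)=0$. So the values $t_S(a)$ and $t_{S'}(a')$ at two sites can be proportional only if $a,a'$ are equal or twins and $a$ is determined by $e_i$ for each $i\in S\triangle S'$. This gives $|S\triangle S'|\leq1$, and hence $S=S'$ if the two sets have the same parity.

By Lemma \ref{base}(2), the points and terminals of $T$ are partitioned between the sides. No edge between the sides other than $e_0$ involves $x_{e_0}$, $y_{e_0}$ or $z_{e_0}$. Hence $x_{e_0}$ is a point of the side with the $f$-port of $e_0$, and $y_{e_0},z_{e_0}$ are points of the other side. Thus a positive vertex $(a,b)$ contributes the point $a$, and a negative one contributes $b$ and $a+b$. All other points and all terminals are fresh over the space containing the cube. The terminals lie in the span of the new variables and the coordinates of the $d_i$.

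\emph{Step 2: There is a configuration $P$ such that the forms of its pieces are fresh over $V$ and $\beta:=[u']-[u]-\partial P$ is a sum of free $r$-cubes.} Take null configurations $C,C'$ with boundaries $[u]-[u']$ and $[u']-[u]$. Let $T'$ be the cover of the network $C+C'$ given by Lemma \ref{tree}, and let $t$ be the lifted labelling.

For each piece of $C$, do the following. Let $n_0$ be a lift of it, and let $n_1,\ldots,n_m$ be the other pieces of $T'$. Take generic labellings $h_{a,i}$ of $T'$ for $1\leq a\leq m$ and $1\leq i\leq r$. For a tuple $S=(S_1,\ldots,S_m)$ of subsets of $\{1,\ldots,r\}$, put $t_S=t+\sum_a\sum_{i\in S_a}h_{a,i}$. Call $S$ even if all $|S_a|$ are even. We put into $P$:
\begin{itemize}
\item the piece $n_0$, labelled by $t_S$, for each even $S\neq(\emptyset,\ldots,\emptyset)$;
\item the piece $n_a$, labelled by $t_S$, whenever $S_a$ is the only set of odd size in $S$.
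\end{itemize}
Subtracting the closed configurations $(T',t_S)$ for all even $S$, we see that the boundary of these pieces is $-\partial(n_0,t)$ plus a sum of free cubes. Summing over $C$ gives the assertion on $\beta$. Each $S$ is used for at most one piece and can be read off from the variables in any of its forms. The forms of one piece are non-proportional by $(*)$. So all forms are fresh over $V$. The directions of the cubes and the terminals of $P$ involve only new variables.

\emph{Step 3.} The terms of $\beta$ are $u$, $u'$ and the ports of $P$, which are distinct and proper. Apply Lemma \ref{resolve} to $\beta$, apply Step 1 to each resulting cube, and add $P$. The boundary is $[u']-[u]$. Each cancelling pair of vertices contributes its three forms once. The terms $u,u'$ contribute $y,x+y,x'$. An $f$-piece $(v_i)$ of $P$ gives rise to the $v_{i+1}$ and $v_i+v_{i+1}$. A $g$-piece gives rise to the $v_i$ and supplies the $v_{i+1}-v_i$ itself. So each form of a piece of $P$ occurs exactly once, as a point or as a terminal. All assertions follow.
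\end{proof}

To \emph{link} an $f$-port $u$ to a $g$-port $u'$ is to add a chain
\[
W(u,u_1)+W(u_1,u_2)+\cdots+W(u_m,u'),
\]
where the $u_i$ are pairs of new variables. This cancels both ports in the boundary. The chain contributes $y$, $x+y$, $x'$ and a fresh family. If it has at least two wires, this only requires each of $u$ and $u'$ to be proper. As in Step 3, a piece all of whose ports are linked contributes each of its forms once.

\begin{lemma}\label{switch}
Let $C,C'$ be closed configurations over $V$ such that $\Phi_0:=\Phi(C)-\Phi(C')$ is a set of proper features. Then there are closed configurations $C_0,C_1$ over an extension such that $C_0$ is fresh over $V$ and $\Phi(C_1)=\Phi(C_0)+\Phi_0$. Their sizes are bounded in terms of those of $C$ and $C'$.
\end{lemma}

\begin{proof}
Let $T$ be as in Lemma \ref{base}, with features $\varphi_0,\ldots,\varphi_R$, where $\varphi_0$ is of any desired sort. Given a proper $R$-cube of that sort, choose labellings $t,h_i$ as in Step 1 above, subject to $t(\varphi_0)=w$, $h_i(\varphi_0)=d_i$ and $h_i(\varphi_i)=0$. Let $C^+$ and $C^-$ be the sums of the closed configurations $(T,t_S)$ over the positive and the negative vertices respectively. Each site is determined by only one feature. So, as in Step 1, $\Phi(C^\pm)$ consists of the vertices of sign $\pm$ and of a fresh family, which is the same for both signs.

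Call a closed configuration that is fresh over $\{0\}$ a \emph{template}. If we replace the entries of $C$ by distinct variables and link the matched ports by chains of two wires, we get a template. So is $W(u,u_1)+W(u_1,u)$. Substitute the original values for all ports in the chains, and zero for the other variables of the wires. Subtracting the resulting loops, we see that $\Phi(C)$ is a signed sum of terms $\Phi(\sigma E)$, with $E$ a template and $\sigma$ a substitution into $V$. The same holds for $\Phi(C')$, and hence for $\Phi_0$.

For each term, let $\sigma_1,\ldots,\sigma_R$ replace the variables of $E$ by new copies, and put $\sigma_S=\sigma+\sum_{i\in S}\sigma_i$. Then $\sum_S(-1)^{|S|}\Phi(\sigma_SE)$ is a sum of free cubes, and the $\sigma_SE$ with $S\neq\emptyset$ are jointly fresh over $V$. Hence there are closed configurations $P,P'$, jointly fresh over $V$, such that $\Phi_0+\Phi(P')-\Phi(P)$ is a sum of free $R$-cubes. Apply Lemma \ref{resolve} in each sort, and the first paragraph to each resulting cube. We get closed configurations with features $Z+\Phi_0+\Phi(P')$ and $Z+\Phi(P)$, where $Z$ is fresh over the space containing $P,P'$. Add $P$ to the first to obtain $C_1$, and $P'$ to the second to obtain $C_0$.
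\end{proof}

\begin{proposition}\label{gate}
Let $F_1,\ldots,F_n$ be sets of $m$ nonzero points in $V$, all with the same sum if $\ell\geq3$. There are closed configurations $G_1,\ldots,G_n$ over an extension, of size bounded in terms of $m$ and $n$, such that $\Phi(G_i)=Z+F_i$, where $Z$ is fresh over $V$ and does not depend on $i$.
\end{proposition}

\begin{proof}
Take a closed configuration $C$ that is fresh over $V$ and has at least $m+3$ points, such as a sum of generically labelled copies of $T$. Obtain $Z_0$ from $\Phi(C)$ by deleting $m+3$ points and inserting $a$, $b$ and $v-a-b$. Here $a,b$ are new variables, and $v$ is the sum of the deleted points minus the sum of $F_i$, or $v=0$ if $\ell=2$. The difference $Z_0+F_i-\Phi(C)$ is an element $D$ as in Lemma \ref{signed}(2). The two configurations from that lemma are null and of equal size, so their features also differ by $D$. Hence Lemma \ref{switch} applies to $Z_0+F_i$ and yields $C_0^i,C_1^i$. Put $G_i=C_1^i+\sum_{j\neq i}C_0^j$.
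\end{proof}

We call this a \emph{gate}, and say that it \emph{covers} $F_i$ in \emph{state} $i$. All states have the same numbers of pieces and the same pairs of terminals.

\section{Construction of blocks}\label{sec5}

To form long cycles, we need configurations whose terminals can be chosen freely.

\begin{definition}\label{blockDef}
A \emph{block} is a closed configuration over $V\oplus N$, where $V$ has a basis of variables called \emph{pins}, with the following properties. The terminals are distinct pins. There is one further pin, the \emph{handle}, and it is a point. The other points, called \emph{inner points}, lie outside $V$. If a nontrivial linear combination of two inner points lies in $V$, then it is a nonzero multiple of a single pin.
\end{definition}

\begin{proposition}\label{block}
There are constants $P_0$ and $P(n)$ such that each of the following types has a block of bounded size:
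\begin{enumerate}
\item two kinds of cycles;
\item cycles of length $n$ and paths of any length at least $P(n)$;
\item two kinds of paths, whose lengths are at least $P_0$ and differ by at most $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), take the generic labelling of a separating network, and let any point be the handle. For (2) and (3), we start from the type in which the path lengths are changed to $K$.

\emph{Step 1: Hubs.} Take pieces with distinct variables as entries, with equally many $f$-ports and $g$-ports, and with at least four paths for each letter that has paths. Linking their ports by single wires gives a closed configuration $H$, which we call a \emph{hub}. For each letter that has paths, arrange all paths of $H$ in one or two sequences, each beginning and finishing with two different original paths. \emph{Mark} the first start and the last end of each sequence, and also a middle entry of one original path. We choose the links so that no wire joins two ports that involve marked entries.

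By Proposition \ref{wire}, the unmarked terminals are pairwise non-proportional and do not involve marked variables. Let $V_H$ be the span of the marked variables. The unmarked points and terminals lie outside $V_H$. Moreover, if a nontrivial combination of two of them lies in $V_H$, it is a nonzero multiple of one marked variable. This is clear for forms of the original pieces. In the remaining case, both belong to one wire $W(u,u')$, so the combination is a nonzero element of the span of the coordinates of $u,u'$, which involve at most one marked variable.

\emph{Step 2: Connecting paths.} For any two consecutive paths in a sequence, take a \emph{connecting path} $(a,0,\ldots,0,b)$ of length $K$, with new variables $a,b$. By Lemma \ref{signed}(1), we can add null pieces to these paths to get a closed configuration. Splice each added path into a zero entry of a connecting path of the same letter. We call the result, together with $H$, a \emph{unit}. A sequence together with its connecting paths is a \emph{strand}. The size of a unit does not depend on the desired path lengths, which we may assume to exceed it.

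In case (2), take $n$ units with one strand each. In case (3) with equal lengths, take one unit with one strand of each letter. If the lengths are $P$ and $P+1$, take $P$ such units, except that one of them has two strands of the letter with length $P$. Insert zero entries into connecting paths until all strands have the desired lengths, and in case (2), add zero cycles to balance the new ports. The pieces outside the hubs now form a labelled network $B$. Its paths are the connecting paths, and its terminals can take arbitrary values.

Let $\Gamma$ be the following linear graph. It consists of $B$ and a vertex for each hub, whose space is that of the assignments of values to the unmarked variables, the marked ones being zero. For each junction in a strand, there is an edge with space $\IF$ between the hub and the connecting path. Take a solution of a finite cover of $\Gamma$, together with arbitrary values of the marked variables in each lift of a hub. Concatenating along the lifted strands gives a closed configuration of the desired type.

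\emph{Step 3: Lemma \ref{cover} applies to $\Gamma$.} Two edges at a hub are independent. So, by (\ref{between}), no nonzero function on the solutions of $\tilde\Gamma$ is determined by two vertices with a hub strictly between them. Together with Lemma \ref{tree}, this gives (a).

For (b), consider a finite subtree with a solution. Embed each of its maximal subtrees over $B$ into a separate finite cover of $B$ with a solution, and keep its hubs and junction edges. At each unused terminal of these covers, attach a new hub with the right value there. Then, at each unused junction of a hub, attach a new copy of $B$, with the right value there and zero at its other terminals. All edges that are still missing have value zero. Add vertices with value zero until all fibres over $\Gamma$ have equal size, and complete the partial matchings between the fibres. This proves (b).

\emph{Step 4.} Take the generic labelling of the cover given by Lemma \ref{cover}, with separate marked variables for all hubs. The points of the resulting configuration are the points and junctions of the hubs and the points of the cover of $B$. By $(*)$, each unmarked point is nonzero modulo the marked variables.

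Suppose that two of them are proportional modulo the marked variables. By $(*)$, so are suitable lifts to $\tilde\Gamma$. The path between their vertices has no hub in its interior. If it begins or finishes at a hub, the two functions are proportional to the junction there. Since the universal cover of $B$ is separating and no two of its terminals are twins, the two points must belong to one hub. Step 1 therefore applies to them. We obtain a block by taking as pins the terminals and the marked middle entry of one hub.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec6}

We use two known results. The first follows from a theorem of Molloy and Reed \cite[Theorem 2]{MR} on the chromatic index; see also \cite[Section 2]{EGJ}. The second is \cite[Lemma 2.8]{Mon}.

\begin{lemma}\label{nibble}
For all $r\geq2$ and $\delta\in(0,1)$, there is $\epsilon>0$ such that the following holds for large $D$. An $r$-uniform hypergraph with $m$ edges, degrees at most $D$ and codegrees at most $D^{1-\delta}$ has a matching of size at least $(1-D^{-\epsilon})m/D$.
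\end{lemma}

\begin{lemma}\label{robust}
For large $m$, there is a bipartite graph of maximum degree at most $40$ with classes $X$ and $Y\sqcup Z$, where $|X|=3m$ and $|Y|=|Z|=2m$, such that $X$ has a perfect matching to $Y\cup Z'$ for every $m$-subset $Z'$ of $Z$.
\end{lemma}

We start with the prescribed $f$-cycles and $g$-cycles, with unspecified entries. We will choose the entries so that the configuration is closed and $Y=\IF_q$.

\subsection{Distributing the cycles}\label{distribute}

Let $\eta>0$ be a small constant. We are in \emph{Case I} if the $g$-cycles of length at least $3$ have total length at least $\eta q$, and in \emph{Case II} otherwise. In Case II, $p$ is odd. The following cycles are \emph{exceptional}: all fixed points, the $f$-cycles of length $3$ in Setting 1, and the $g$-cycles of length at least $3$ in Case II. Let $E\geq1$ be their total length.

We may assume that $P_0\geq K$. Choose $P_1>P_0^2$ with $P_1\geq P(n)$ for all $n\leq P_0^2$. Cut each non-exceptional cycle longer than $P_1^2$ into paths of lengths $P_1$ and $P_1+1$. There are now boundedly many kinds of non-exceptional pieces. As long as possible, form batches consisting of $f$-pieces of one kind and $g$-pieces of one kind, both of the same fixed total length. If the type of a batch is not covered by Proposition \ref{block}(1,2), all its pieces are longer than $P_0^2$. Cut these pieces into paths of lengths $P_0$ and $P_0+1$, and form batches from them in the same way. Finally, group the pieces of the batches of each type into blocks. There are boundedly many types, and the pieces outside blocks have total length $O(E)$.

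The blocks of some type $\tau_0$ have total size at least $\alpha q$. In Case I, we choose $\tau_0$ with $\ell\geq3$, and $\alpha>0$ depends on $\eta$. In Case II, all types have $\ell=2$, and $\alpha$ does not depend on $\eta$. All wires and gates will be of type $\tau_0$.

Let $\beta>0$ be small in terms of $\alpha$. We may assume that $E/q$ is small in terms of $\beta$: first choose $\eta$ small enough for Case II, and then the constant in the theorem small enough for both cases. Dissolve blocks of type $\tau_0$ of total size $\beta q+O(1)$, and call their pieces the \emph{reserve}. Pieces of one kind are interchangeable, so we can arrange that each path in the reserve is adjacent only to paths in blocks.

We call a handle or junction \emph{double} if it is the handle of a block with $\ell=2$, or the end of an $f$-path in such a block. In Case II, we call all of them double. A double value $a$ occupies both $a$ and $-a$ in $Y$.

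Let $r_\tau$ be the number of inner points of the block of type $\tau$, and let $r=\max r_\tau$. Let $\Delta$ be large and $\zeta>0$ small in terms of the sizes of the blocks and wires of our types, and of their gates with $m\leq81$ and $n\leq40$. These two constants do not depend on $\eta$ or $\beta$. We \emph{defer} $d:=\lceil q^{1-\zeta/2}\rceil$ blocks of type $\tau_0$. Let $n_\tau$ be the number of non-deferred blocks of type $\tau$.

\subsection{A random partition of the field}

Put $\pi_\tau=n_\tau/q$ if $\tau$ has $\ell\geq3$, and $\pi_\tau=2n_\tau/q$ if $\ell=2$. Independently, put each class $\{a,-a\}\subseteq\IF_q^*$ into
\begin{itemize}
\item a set $U_{\tau,i}$ with probability $\pi_\tau$, for each $\tau$ and $1\leq i\leq r_\tau$;
\item a set $R$ with probability $\xi_R:=q^{-\zeta/(4\Delta)}$;
\item a set $S$ with the remaining probability $\xi_S$.
\end{itemize}
As handles are not inner points, $\xi_S$ is at least a positive constant depending only on $\alpha$.

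Call $\tau$ \emph{frequent} if $n_\tau\geq q^{1-1/(20r)}$. Give the pins of a block of frequent type $\tau$ values in $\IF_q^*$. Its inner points become nonconstant affine functions $\theta_i$ of a vector $t\in\IF_q^\kappa$, no two of them equal or opposite, and we may assume that they determine $t$. If $\theta_i$ and $\theta_j$ have proportional linear parts and $i\neq j$, then $\theta_j=\lambda\theta_i+\lambda'a$ for the value $a$ of a pin and fixed $\lambda,\lambda'\in\IF^*$. We call the elements $\pm\lambda'a$ the \emph{offsets}. Call $t$ \emph{good} if $\theta_i(t)\in U_{\tau,i}$ for all $i$. Put $D_\tau=q^\kappa\pi_\tau^{r_\tau}$ and $\epsilon=q^{-1/5}$.

We fix a partition with the following properties:
\begin{enumerate}
\item[(R1)] The size of each part is within $O(q^{2/3})$ of its expectation.
\item[(R2)] For $X\in\{R,S\}$ and any at most $\Delta$ nonconstant affine functions $\IF_q\to\IF_q$, at least $\xi_X^\Delta q/2$ arguments are mapped into $X$ by all of them.
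\item[(R3)] For each frequent $\tau$ and all pin values, there are $(1\pm\epsilon)D_\tau$ good vectors. For two choices of pin values without a common offset, and each $i$, at most $(1+\epsilon)D_\tau^2/n_\tau$ pairs of good vectors give the same $i$-th point.
\end{enumerate}
To see that it exists, we compute expectations. In (R2), the expectation is at least $\xi_X^\Delta(q-\Delta)$, and in the first part of (R3), it is $D_\tau+O(q^{\kappa-1})$. In the second part, there are $q^{2\kappa-1}$ pairs $(t,t')$ with $\theta_i(t)=\theta'_i(t')$, and for $\ell=2$ we also count those with the opposite sign. An equation $\theta_j(t)=\pm\theta'_{j'}(t')$ with $j,j'\neq i$ can hold on all of them only if there is a common offset. So all but $O(q^{2\kappa-2})$ pairs involve $2r_\tau-1$ distinct nonzero classes, and the expectation is $D_\tau^2/n_\tau+O(q^{2\kappa-2})$.

Moving one class changes these counts by at most $L=O(1)$, $O(q^{\kappa-1})$ and $O(q^{2\kappa-2})$ respectively. By the bounded differences inequality, a deviation of $q^{2/3}L$ has probability $\exp(-\Omega(q^{1/3}))$. There are $q^{O(1)}$ counts, and $\pi_\tau^{2r}\geq q^{-1/10}$, so a union bound suffices.

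\begin{lemma}\label{greedy}
Let $X\in\{R,S\}$ and $X_0\subseteq\IF_q$. Let $\mathcal F$ be a family of nonconstant affine forms over $\IF_q$, each involving at most $\Delta$ variables, with each variable in at most $\Delta$ forms. Assume that $|\mathcal F|+|X_0|\leq\xi_X^\Delta q/(8\Delta)$. Then the variables can be given values such that all forms lie in $X\setminus\pm X_0$, and two forms have equal or opposite values only if they are equal or opposite as forms.
\end{lemma}

\begin{proof}
Choose the values one at a time. For a variable $t$, (R2) gives $\xi_X^\Delta q/2$ values that put all forms with last variable $t$ into $X$. At most $\xi_X^\Delta q/4$ of them make such a form agree, up to sign, with an element of $X_0$ or a form completed earlier. We also avoid the zero of each form $\theta\pm\theta'$ whose last variable is $t$, where $\theta,\theta'\in\mathcal F$ share a variable. This excludes at most $2\Delta^3$ further values, and it separates the forms that are completed simultaneously.
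\end{proof}

\subsection{The absorber}\label{absorber}

In this subsection, a point is an element in Case I and a pair $\pm a$ in Case II. Let $m$ be the number of points of $R$, and let $m'=m-d(r_{\tau_0}+1)>0$. Choose a set $R'$ of $3m-m'$ points of $S$. In Lemma \ref{robust}, identify $R$ with an $m$-subset of $Z$, and $R'$ with $Y$ and $m-m'$ further vertices of $Z$, and delete the rest of $Z$. Then $X$ has a perfect matching to $R'\cup L$ for every set $L$ of $m'$ points of $R$. Fix one such set $L_0$. We construct $O(m\log q)=o(q)$ gates with the following property:
\begin{enumerate}
\item[(A)] Let $L$ be a set of $m'$ points of $R$, with $\sum L=\sum L_0$ in Case I. Then the gates have states in which their features are $L$, $R'$ and a family that is fresh over $\IF_q$ and independent of $L$.
\end{enumerate}

In Case II, take for each vertex of $X$ a gate that covers any one of its neighbours.

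In Case I, the states of a gate must have equal sums, and we balance the sums with a binary counter. Identify $\IF_q$ with $\IF^n$. A \emph{bit} of \emph{weight} $w\in\IZ^n$ consists of the sets
\[
B^0=\{y_1,y_2\},\qquad B^1=\{y_3,\ y_1+y_2-y_3+(w\bmod p)\},
\]
where the $y_i$ are new variables. It is an output of one gate and an input of another. If it has \emph{value} $b\in\{0,1\}$, the first gate covers $B^{1-b}$ and the second covers $B^b$. A bit of value $1$ is \emph{active}. By Proposition \ref{gate}, a gate can realize any bounded list of patterns of values for which the active inputs and the active outputs have the same total weight modulo $p$. It may also cover a field element, which then counts as an active input. We use the following gates:
\begin{enumerate}
\item Each vertex of $X$ has a gate with one output for each neighbour $a$, whose weight is the lift of $a$ to $[0,p)^n$. It covers one neighbour and activates exactly the corresponding output.
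\item For each unit vector $e_j$, there are $6m$ gates with no input and one output of weight $pe_j$, which may have either value.
\item Each of these outputs is split into $O(\log q)$ bits with weights of the form $2^ie_j$, by gates with one input and two outputs, all of equal value.
\item For each $j$ and for $i=0,1,\ldots$ in turn, as long as at least two bits of weight $2^ie_j$ are not yet inputs, we feed three of them (or the last two) into an adder. Its outputs have weights $2^ie_j$ and $2^{i+1}e_j$.
\end{enumerate}
At each weight, the number of carries is at most half the number of bits that arrive. So there are $O(m\log q)$ gates. At most one bit of each weight remains, and the values of the remaining bits are the binary digits of the total active weight produced in (1) and (2).

Let $w(L)\in[0,3mp)^n$ be the sum of the lifts of the elements of $R'\cup L$. If $\sum L=\sum L_0$, the gates in (2) can raise the total from $w(L)$ to $w^*:=w(L_0)+3mp(1,\ldots,1)$. Feed each remaining bit into a gate with a single state, given by the corresponding digit of $w^*$. Then each bit is covered exactly once, and (A) holds.

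\subsection{The pieces outside the blocks}

The pieces of the gates are taken from the reserve. So are the pieces used below to accommodate the fixed points. Letters and undisplayed entries are new variables, and in paths, the displayed entries are placed in the middle.

\emph{The element $0$.} If $a_1\geq1$, we take the $f$-cycle $(0)$ and the $g$-cycle $(0)$, unless we are in Case II with $p=3$ and $a_1$ even. In the remaining situations, $p$ is odd, and we proceed as follows:
\begin{itemize}
\item In Case I, take the $f$-pieces $(\ldots,w,0,y,y',\ldots)$ and $(\ldots,v,-v,\ldots)$ and the $g$-pieces $(w)$ and $(\ldots,v,0,y,y+y',\ldots)$. Here $w=y'$ if $k=3$, and $v=y+y'$ if $\ell=3$. The ports $(w,0)$, $(0,y)$, $(y,y')$ and $(v,-v)$ cancel.
\item In Case II, take the $f$-piece $(\ldots,w,0,y,-y,\ldots)$ and the $g$-cycles $(w)$ and $(0,y)$, with $w=-y$ if $k=3$. The ports $(w,0)$, $(0,y)$ and $(y,-y)$ cancel.
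\end{itemize}

\emph{The other fixed points of $f$.} These exist only for odd $p$. For each of them, take the $f$-cycle $(x)$ and a $g$-piece $(\ldots,x,2x,\ldots)$, so that the port $(x,x)$ cancels. In Case II, this $g$-piece is $(x,2x)$, and its other port is $(2x,-x)$. For $p\geq5$, we cancel it with an $f$-piece $(\ldots,2x,-x,\ldots)$. For $p=3$, we cancel it with a second fixed point $(-x)$. Our treatment of $0$ leaves an even number of fixed points in that case.

\emph{The $g$-cycles of length at least $3$ in Case II.} We make their differences symmetric under negation. For each of them choose a constant $b\in S\setminus R'$, with these constants distinct up to sign. A cycle of length $2j$ gets the entries
\[
b+(0,\ y_1,\ y_1+y_2,\ y_2,\ y_2+y_3,\ \ldots,\ y_{j-1}+y_j,\ y_j),
\]
whose differences are $\pm y_1,\ldots,\pm y_j$. For length $2j+1$, append an entry $b+z$. The unpaired differences are then $y_j$, $z-y_j$ and $-z$. Since $q-1$ is even, these odd cycles can be paired up. In the second cycle of each pair, we replace the last two variables by the negatives of those of the first.

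\emph{Wires and remaining pieces.} Use the rest of the reserve for as many wires as possible, less one. This gives $\Omega(\beta q)$ wires. All pieces outside blocks that are still unused receive distinct variables as entries, with one variable for each junction. Outside the blocks, gates and wires, there are now $O(E)$ uncancelled ports. All of them are proper, and there is at least one. There are equally many of each letter, because both letters have total length $q$. As $E$ is small compared to $\beta q$, we can link them in pairs by chains of at least two wires each, using up all the wires.

Everything outside the blocks is now a closed configuration. Recall that a linked $f$-port $(x,y)$ contributes $y$ and $x+y$, that a linked $g$-port $(x,y)$ contributes $x$, and that $g$-pieces supply their differences. Going through the above list, we find that each vector that occurs as an entry, or as a sum or difference at a port, of a piece outside the blocks, wires and gates is contributed exactly once, as a point or junction. In Case II, this holds for pairs $\pm a$, except that $0$ occurs once. The wires and gates add fresh families and the sets in (A). No junction is the negative of another of these forms.

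Each nonconstant form involves boundedly many variables, and each variable occurs in boundedly many forms. There are $O(\beta q)$ forms. We apply Lemma \ref{greedy} with $X=S$, and with $X_0$ consisting of $R'$ and the constants $b$. Now the pieces outside the blocks, with their junctions, occupy $0$, the set $L$ that is yet to be chosen, and $O(\beta q)$ distinct elements of $S$. Here we include the negatives of double junctions.

\subsection{Placing the blocks}

The final multiset $Y$ has $q$ members. The $m'$ points of $L$ and the points of the deferred blocks together require $|R|$ elements. By (R1), the unused part of $S$ therefore has, up to $O(q^{2/3})$, the size required by the remaining junctions and the handles of the non-deferred blocks. We give these pins distinct values as follows. In Case I, the $O(\beta q)$ unused elements of $S$ whose negatives are used go to handles of type $\tau_0$. Next, unused pairs go to the double pins, and the rest goes to the other pins. If $S$ runs out, we use $O(q^{2/3})$ elements of $R$. Otherwise, $O(q^{2/3})$ elements of $S$ stay unused.

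Let $\tau$ be frequent, and write $n=n_\tau$ and $D=D_\tau$. Consider the hypergraph whose vertices are the $n$ non-deferred blocks of type $\tau$ and the points of the sets $U_{\tau,i}$. For each block and each good vector $t$, it has an edge consisting of the block and the points $\theta_i(t)$. By (R3), there are $(1\pm\epsilon)nD$ edges. Each field element is the value of $O(1)$ pins, and thus an offset of $O(1)$ blocks. Hence all codegrees are $O(q^{\kappa-1})$, and (R1) and (R3) give
\[
\sum_{a\in U_{\tau,i}}\deg(a)^2\leq(1+2\epsilon)nD^2,\qquad\sum_{a\in U_{\tau,i}}(\deg(a)-D)^2\leq5\epsilon nD^2,
\]
where $a$ runs over points. So the vertices of degree greater than $(1+\epsilon^{1/3})D$ meet $O(\epsilon^{1/3}nD)$ edges. Delete these edges and apply Lemma \ref{nibble}. Since $\zeta$ is small, the matching places all but $O(q^{1-\zeta})$ of the $n$ blocks disjointly.

After doing this for all frequent types, there remain $O(q^{1-\zeta})$ unplaced non-deferred blocks and $O(q^{1-\zeta})$ unused elements outside $R$. In Case II, these elements form pairs. There are fewer than $d$ of them, so we can use them all as handles of deferred blocks. The other deferred blocks get unused points of $R$ as handles. Now $O(d)$ blocks are unplaced, all their pins are nonzero, and $d=o(\xi_R^\Delta q)$. By Lemma \ref{greedy}, we can place their inner points on distinct unused points of $R$.

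Let $L$ be the unused part of $R$. Every element outside $L$ is used exactly once, so counting shows that $L$ has $m'$ points. Suppose for a moment that the gates are in the states for $L_0$, and concatenate all paths. This gives a closed configuration of cycles with $Y=(\IF_q\setminus L)+L_0$ as multisets. In a closed configuration of cycles, the values $x$, $y$ and $x+y$ at the $g$-ports run through the same multiset, which therefore has sum zero. Since the elements of $\IF_q$ also sum to zero, $\sum L=\sum L_0$.

By (A), we may thus put the gates into the states for $L$. This changes neither the kinds of the pieces nor the terminals of the paths. We obtain a closed configuration with the prescribed cycle lengths and with $Y=\IF_q$, which proves Theorem \ref{main}.\qed

\section{Concluding remarks}\label{sec7}

For odd $q$, Theorem \ref{main} leaves two ranges open.

The first is that of many fixed points, where admissibility is no longer sufficient. If $f(x)=x$, then $g(x)=2x$. For $p\geq5$, a $2$-cycle of $g$ therefore contains at most one fixed point of $f$, so $a_1\leq(q+1)/2$ if $g$ is an involution. For $p=3$, two fixed points $\pm x\neq0$ of $f$ form a $2$-cycle of $g$, so $a_1\leq(q+1)/2$ if $b_2=0$. Hence the constants $c$ and $c(p)$, for odd $p$, cannot exceed $1/2$.

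The second is that of many $3$-cycles of $f$ when $p$ is large. We know of no obstruction there, but our method needs a new ingredient. The identity
\[
(x+y)^2+(y+z)^2+(z+x)^2=x^2+y^2+z^2+(x+y+z)^2
\]
shows that if a closed configuration of cycles has rational entries and all its $f$-cycles have length $3$, then each of them has sum zero. The same follows over $\IF_p$ if $p$ is large compared to the size of the configuration. So Lemma \ref{positive} fails for $k=3$ with any bound independent of $p$. It would be interesting to know whether configurations whose size grows with $p$ can remove the term $a_3$ from Theorem \ref{main}(1).

\end{document}
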